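\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\nopagebreak\hfill$\square$\par\bigskip}

\begin{document}
\title{A short proof of mouse capturing for sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sargsyan and Steel proved that, under $AD^++V=L(\wp(\bR))$, mouse capturing for reals relative to a hod pair strategy $\Sigma$ yields mouse capturing for sets of reals. We give a short proof of their theorem. Two games on integers take the place of the backgrounded constructions, the mice with infinitely many Woodin cardinals, the genericity iterations and the Prikry forcing of the original argument.
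\end{abstract}

The \textit{Mouse Set Conjecture} predicts that, in models of $AD^+$, every ordinal definable real belongs to a mouse. Its version for sets of reals predicts that every set of reals which is ordinal definable from a real belongs to a mouse over $\bR$. Sargsyan \cite{ATHM} proved the first statement in the minimal model of $AD_\bR+{}$``$\Theta$ is regular''. Sargsyan and Steel \cite{SS} then obtained the second by deriving it from the first. The purpose of this paper is to simplify that derivation.

We use the terminology of \cite{ATHM} and \cite{SS}. Given a hod pair $(\cP,\Sigma)$, we write $Lp^\Sigma(\bR)$ for the stack of all sound, countably iterable $\Sigma$-premice over $\bR$ that project to $\bR$. Here is the theorem.

\begin{theorem}[Sargsyan--Steel]\label{main}
Assume $AD^++V=L(\wp(\bR))$, and let $(\cP,\Sigma)$ be a hod pair with the following properties.
\begin{enumerate}
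\item No inaccessible cardinal of $\cP$ is a limit of Woodin cardinals.
\item $\Sigma$ is fullness preserving and has branch condensation.
\item For all reals $x$ and $y$, $x\in OD(\Sigma,y)$ if and only if $x$ belongs to a $\Sigma$-mouse over $y$.
\item Each set of reals is ordinal definable from $\Sigma$ and a real.
\end{enumerate}
Then $\wp(\bR)=\wp(\bR)\cap Lp^\Sigma(\bR)$, and hence $V=L(Lp^\Sigma(\bR))$.
\end{theorem}

Our argument treats one set at a time. It gives the following statement, of which Theorem~\ref{main} is an immediate consequence.

\begin{theorem}\label{local}
Assume $AD^++V=L(\wp(\bR))$, and let $(\cP,\Sigma)$ be a hod pair satisfying clauses 1--3 above. If $A\subseteq\bR$ is ordinal definable from $\Sigma$ and a real, then $A\in Lp^\Sigma(\bR)$.
\end{theorem}

Capturing by ordinary mice over $\bR$ is treated in Section 17 of Steel's \cite{DMATM}. The proof of Theorem~\ref{main} in \cite{SS} builds, inside one of Woodin's coarse mice, a $\Sigma$-mouse with infinitely many Woodin cardinals. It iterates this mouse along a Prikry generic sequence of degrees, and translates the iterate into a mouse over $\bR$.

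We obtain the mouse over $\bR$ as the image of a countable mouse under an uncollapse map. Suppose $A\notin Lp^\Sigma(\bR)$. Let $\pi:H\to N$ be a countable hull of a model containing $\bR$ and $A$, and let $\sigma=\bR\cap H$. By clause 3, there is a first level $\M_\sigma$ of $Lp^\Sigma(\sigma)$ that defines a set not Wadge reducible to $A\cap\sigma$ in the sense of $H$. If $\M_\sigma\in H$, then $\pi(\M_\sigma)$ is a mouse over $\bR$ that goes past $A$, which is absurd. So the whole problem is to find one hull with $\M_\sigma\in H$. The master code of $\M_\sigma$ is an increasing union of sets reducible to $A\cap\sigma$, and $H$ can compute this union from a strategy for either player in a Solovay game. An argument of Kechris and Solovay provides a hull containing such a strategy.

The ingredients are all old. The game in Lemma~\ref{ks} is adapted from the proof in \cite{KS} that $L[x]$ satisfies $OD$-determinacy for a cone of $x$. The game in Lemma~\ref{chain} is of the kind that Solovay used to code subsets of $\omega_1$ and that Moschovakis used for the Coding Lemma (see \cite{KW}). Studying the first new mouse over the collapse of a hull is familiar from Jensen's covering lemma. The idea of viewing a master code as a wellordered union of simpler sets comes from the last lemma of \cite{SS}, where it is combined with a theorem of Kechris. We need neither that theorem nor any lemma of \cite{SS}.

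The background we assume is part of the background of \cite{SS}. From the theory of $AD^+$ we use Woodin's basis theorem, stated as Theorem~\ref{basis}. From inner model theory we use master codes and the three general facts stated in Section~\ref{background}. We begin with the two games, which do not involve mice.

\section{Determinacy in countable hulls}

Assume $AD^++V=L(\wp(\bR))$ throughout. Recall that $AD^+$ includes $DC_\bR$. The next theorem is a special case of $\Sigma_1$-reflection; see Chapter 9 of \cite{Woodin}, and Theorem 1 of \cite{StTr} for a proof.

\begin{theorem}[Woodin]\label{basis}
Let $\phi$ be a sentence. If $(HC,\in,B)\vDash\phi$ for some $B\subseteq\bR$, then this holds for some Suslin, co-Suslin $B$.
\end{theorem}

We regard strategies for games on integers as reals, and write $s(x)$ for the real played by $s$ when the opponent plays $x$. Let $\sigma\subseteq\bR$ be a Turing ideal, so that $s(x)\in\sigma$ whenever $s,x\in\sigma$. We say that $G\subseteq\sigma^2$ is \textit{determined in $\sigma$} if there is $s\in\sigma$ such that either
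\begin{enumerate}
\item $s$ is a strategy for I and $(s(z),z)\in G$ for all $z\in\sigma$, or
\item $s$ is a strategy for II and $(y,s(y))\notin G$ for all $y\in\sigma$.
\end{enumerate}

\begin{lemma}\label{ks}
Let $\fA$ be a structure in a finite language with universe $\bR$. Let $\sigma\mapsto G_\sigma$ assign a subset of $\sigma^2$ to each countable $\sigma\subseteq\bR$. Then there is a countable Turing ideal $\sigma\prec\fA$ such that $G_\sigma$ is determined in $\sigma$.
\end{lemma}

\begin{proof}
Code the data by the join $B$ of the satisfaction relation of $\fA$ and the set
\[
\{(w,y,z):(y,z)\in G_{\{(w)_n\,:\,n<\omega\}}\}.
\]
The assertion that $B$ codes a counterexample to the lemma is first order over $(HC,\in,B)$. By Theorem~\ref{basis}, it is therefore enough to prove the lemma when the satisfaction relation of $\fA$ is Suslin. In that case leftmost branches give Skolem functions for $\fA$. For $x\in\bR$, let $\sigma(x)$ be the least Turing ideal that contains $x$ and is closed under these functions. Then $\sigma(x)$ is countable and $\sigma(x)\prec\fA$. Moreover,
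\begin{equation}\label{same}
\text{if } t\leq_T x \text{ and } x\in\sigma(t), \text{ then } \sigma(x)=\sigma(t).
\end{equation}

Consider the game in whose $n$th round I plays integers $a(n),y(n)$ and II answers with integers $b(n),z(n)$. Player I wins if and only if
\[
(y,z)\in G_{\sigma(a\oplus y\oplus b\oplus z)}.
\]
By $AD$, one of the players has a winning strategy $t$. Let $\sigma=\sigma(t)$.

Suppose $t$ is a strategy for I. Given $z$, let $(a,y)$ be the response of $t$ when II plays $(b,z)=(t,z)$, and put $s(z)=y$. This defines a strategy $s\leq_T t$ for I. If $z\in\sigma$, then the play $a\oplus y\oplus t\oplus z$ belongs to $\sigma$ and computes $t$. By (\ref{same}) it generates $\sigma$, and so $(s(z),z)\in G_\sigma$.

If $t$ is a strategy for II, let $s(y)$ be the second component of its response to $(a,y)=(t,y)$. The same argument gives $(y,s(y))\notin G_\sigma$ for all $y\in\sigma$.
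\end{proof}

Given $U\subseteq\bR^2$ and $\sigma\subseteq\bR$, the \textit{$\sigma$-sections} of $U$ are the sets
\[
U^\sigma_y=\{x\in\sigma:(y,x)\in U\},\qquad y\in\sigma.
\]
By a \textit{chain} we mean a nonempty family $\C$, linearly ordered by inclusion, such that $\C\cup\{\bigcup\C\}$ is closed under nonempty unions. The range of any continuous, $\subseteq$-increasing sequence of sets is a chain. We write $ZF^*$ for a fixed finite fragment of $ZF$ that suffices for the transfinite recursions and transitive collapses below.

\begin{lemma}\label{chain}
Let $N$ be a transitive model of $ZF^*$ which is a surjective image of $\bR$. Let $U\subseteq\bR^2$, and suppose $\bR,U,q\in N$. Let $\sigma\mapsto\C_\sigma$ be a partial function on the countable sets of reals such that each $\C_\sigma$ is a chain of $\sigma$-sections of $U$.

Then there are a countable transitive $H$ and an elementary $\pi:H\to N$ with $U,q\in rng(\pi)$ such that, for $\sigma=\bR\cap H$, if $\C_\sigma$ is defined then $\bigcup\C_\sigma\in H$.
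\end{lemma}

\begin{proof}
We ask I to name a member of the chain and II to name a larger one. That is, for $y,z\in\sigma$ we put
\[
(y,z)\in G_\sigma\iff U^\sigma_y\in\C_\sigma\ \text{ and not }\ \big(U^\sigma_y\subsetneq U^\sigma_z\in\C_\sigma\big).
\]
If $\C_\sigma$ is undefined, let $G_\sigma=\emptyset$.

Fix a surjection $e:\bR\to N$. Let $\fA$ be the structure on $\bR$ with the binary relations $e(x)\in e(y)$, $e(x)=e(y)$ and $e(x)=y$, and with a constant for an $e$-preimage of $(U,q)$. Let $\sigma\prec\fA$ be given by Lemma~\ref{ks}. By the Tarski--Vaught test, $e[\sigma]\prec N$. The third relation ensures that $e[\sigma]\cap\bR=\sigma$. Let $\pi:H\to N$ invert the transitive collapse of $e[\sigma]$. Then
\[
\bR\cap H=\sigma=\pi^{-1}(\bR)\quad\text{and}\quad U\cap\sigma^2=\pi^{-1}(U).
\]

Suppose $\C=\C_\sigma$ is defined, and let $S=\bigcup\C$. Let $s\in\sigma$ witness that $G_\sigma$ is determined in $\sigma$.

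\medskip
\textit{Case 1: $s$ is a strategy for I.} Then $U^\sigma_{s(z)}\in\C$ for all $z\in\sigma$, and $U^\sigma_z\subseteq U^\sigma_{s(z)}$ whenever $U^\sigma_z\in\C$. Since every member of $\C$ is a $\sigma$-section, $S=\bigcup_{z\in\sigma}U^\sigma_{s(z)}$. This set is in $H$.

\medskip
\textit{Case 2: $s$ is a strategy for II.} Then for all $y\in\sigma$,
\begin{equation}\label{climb}
U^\sigma_y\in\C\ \Longrightarrow\ U^\sigma_y\subsetneq U^\sigma_{s(y)}\in\C.
\end{equation}
Pick $E_0\in\C$. It is a $\sigma$-section, so it belongs to $H$. Working in $H$, define
\[
E_{\alpha+1}=E_\alpha\cup\bigcup\{U^\sigma_{s(y)}:y\in\sigma\text{ and }U^\sigma_y=E_\alpha\},
\]
and take unions at limit ordinals. This recursion does not refer to $\C$. By Replacement in $H$, there is $\alpha\in H$ with $E_{\alpha+1}=E_\alpha$.

Now argue in $V$. As $\C\cup\{S\}$ is closed under nonempty unions, an induction using (\ref{climb}) shows that every $E_\beta$ belongs to $\C\cup\{S\}$. If $E_\alpha$ were in $\C$, it would be a $\sigma$-section, and (\ref{climb}) would give $E_\alpha\subsetneq E_{\alpha+1}$. Hence $S=E_\alpha\in H$.
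\end{proof}

\section{The proof}

Fix a hod pair $(\cP,\Sigma)$ satisfying clauses 1--3 of Theorem~\ref{main}. As in \cite{SS}, $\Sigma$-premice over sets that are not self-wellordered are organized by means of $\M_1^{\#,\Sigma}$, following Chapter 3 of \cite{ATHM}. A detailed account of such hierarchies is given in \cite{ST}. We use clauses 1 and 2 only to know that this theory applies to $\Sigma$.

\subsection{Mice over countable sets of reals}\label{background}

As in \cite{ST}, a premouse over $\bR$ is formally built over $HC$. Call $\sigma$ \textit{good} if $\sigma=\bR\cap a$ for some countable $a\prec HC$ containing $\cP$ and $\M_1^{\#,\Sigma}$. This $a$ is transitive and consists of the sets coded by reals in $\sigma$, and the decoding map from $\sigma$ onto $a$ is definable over $a$. We call $a$ the \textit{base} of $\sigma$. A premouse over $\sigma$ is formally built over $a$. Embeddings between these premice are understood to fix $\cP$ and $\M_1^{\#,\Sigma}$. A \textit{countable $\Sigma$-mouse} is a countable $\omega_1$-iterable $\Sigma$-premouse.

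We use the following standard facts. For (A) and (B), see \cite{ATHM} and Sections 2 and 3 of \cite{ST}. For (C), see Chapter 3 of \cite{ATHM}; the method comes from \cite{SchSt}.

\begin{enumerate}
\item[(A)] \textit{Comparison.} Let $\sigma$ be good or equal to $\bR$. The sound, countably iterable $\Sigma$-premice over $\sigma$ that project to $\sigma$ form a stack $Lp^\Sigma(\sigma)$ with no last member. Its proper initial segments, which we call \textit{levels}, are sound and countably iterable. If $\sigma$ is good, the stack is countable. As in any $\J$-hierarchy, the first level is obtained from the base by rudimentary closure and projects to $\sigma$, and a subset of $\sigma$ that belongs to any other level is definable over an earlier level.

\item[(B)] \textit{Hulls.} A transitive structure that embeds elementarily into a countable $\Sigma$-mouse is a countable $\Sigma$-mouse. A premouse $\R$ over $\bR$, in the language of $\Sigma$-premice, is a countably iterable $\Sigma$-premouse if and only if every countable transitive structure that embeds elementarily into $\R$ is a countable $\Sigma$-mouse.\footnote{The first assertion follows from hull condensation and copying. The second is essentially the definition. If one checks the branches recorded in $\R$ against the extension of the strategy to uncountable trees, nothing changes: by hull condensation, a first incorrect branch would remain incorrect in a countable hull containing both it and the correct branch. Nor does it matter if partially elementary substructures are allowed, since by $DC_\bR$ each countable one is contained in a countable fully elementary one.}

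\item[(C)] \textit{$S$-constructions.} Let $\sigma$ be good with base $a$. Let $g:\omega\to a$ be $Coll(\omega,a)$-generic over $Lp^\Sigma(\sigma)$, and let $x_g$ be the real coding $\{(m,n):g(m)\in g(n)\}$. Then every real in a $\Sigma$-mouse over $x_g$ belongs to $Lp^\Sigma(\sigma)[g]$.
\end{enumerate}

The first lemma is well known. It is the only place where clause 3 and fact (C) are used.

\begin{lemma}\label{capture}
Let $\sigma$ be good and $x_0\in\sigma$. If $D\subseteq\sigma$ is ordinal definable from $\Sigma$, $\sigma$ and $x_0$, then $D\in Lp^\Sigma(\sigma)$.
\end{lemma}

\begin{proof}
Let $g$ be as in (C). A transitive collapse recovers $g$ from $x_g$, so $g$, $\sigma$ and $x_0$ are all ordinal definable from $x_g$. Thus $\{n:g(n)\in D\}$ is $OD(\Sigma,x_g)$. By clause 3 and (C), this set belongs to $Lp^\Sigma(\sigma)[g]$, and hence so does $D$.

Apply this to mutually generic $g_0$ and $g_1$, which exist because $Lp^\Sigma(\sigma)$ is countable. We get names $\tau_0,\tau_1\in Lp^\Sigma(\sigma)$ with $\tau_0^{g_0}=D=\tau_1^{g_1}$. If $(p_0,p_1)\in g_0\times g_1$ forces that the two interpretations agree, then $D=\{x\in\sigma:p_0\Vdash\check x\in\tau_0\}\in Lp^\Sigma(\sigma)$.
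\end{proof}

The second lemma says that a master code is the union of a chain. For the fine structure, see \cite{FSIT} and Section 2 of \cite{ST}.

\begin{lemma}\label{code}
Let $\sigma$ be good, and let $\M$ be a level of $Lp^\Sigma(\sigma)$ that projects to $\sigma$. There is a chain $\C(\M)\subseteq\wp(\sigma)\cap\M$, defined uniformly from $\M$, such that $\M\in H$ whenever $H$ is a transitive model of $ZF^*$ with $\sigma,\bigcup\C(\M)\in H$.
\end{lemma}

\begin{proof}
Let $n$ be least such that $\rho_{n+1}(\M)=\sigma$. Let $\Q$ be the $n$th reduct of $\M$, and let $p$ be the standard parameter of $\Q$. (For $n=0$, $\Q$ is $\M$ in its amenable presentation, squashed if $\M$ has type III.) Then $\Q$ is an amenable $\J$-structure over the base of $\sigma$, and its universe is contained in $\M$. By soundness, each element of $\Q$ is $\Sigma_1$-definable in $\Q$ from $p$ and a real in $\sigma$.

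Let $\langle\psi_i:i<\omega\rangle$ recursively list the $\Sigma_0$ formulas in three variables. For $w\subseteq\Q$ and $k\leq\omega$, put
\[
T(w,k)=\{\langle i\rangle^\frown x:\ i<k,\ x\in\sigma,\text{ and }\Q\vDash\psi_i[v,x,p]\text{ for some }v\in w\}.
\]
These are subsets of $\sigma$, and $T=T(\Q,\omega)$ is the master code of $\M$. A transitive model of $ZF^*$ containing $\sigma$ and $T$ recovers $\Q$ by collapsing the term model given by $T$. It then recovers the $n$-sound structure $\M$ from its reduct. So it suffices to write $T$ as the union of a chain of elements of $\Q$. Let $J_\xi$ denote the universe of the $\xi$th stage of the $\J$-hierarchy of $\Q$, and let $J_\lambda$ be the universe of $\Q$.

If $\lambda$ is a limit ordinal, use the sequence $\langle T(J_\xi,\omega):0<\xi<\lambda\rangle$. It is increasing and continuous, and its union is $T$. Given $\xi$, choose $\eta\in[\xi,\lambda)$ such that $J_\eta$ contains $p$ and the constants of $\Q$. By amenability, the restriction of $\Q$ to $J_\eta$ is an element of some $J_\zeta$ with $\zeta<\lambda$. Then $T(J_\xi,\omega)$ is definable over $J_\zeta$, and so belongs to $\Q$.

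If $\lambda$ is a successor ordinal, Jensen's $\mathcal S$-hierarchy presents $J_\lambda$ as the union of a canonical increasing sequence $\langle w_k:k<\omega\rangle$ of its own elements. Use the sequence $\langle T(w_k,k):k<\omega\rangle$. It is increasing, and its union is $T$. Each term involves only finitely many formulas, so it belongs to $\Q$ by $\Sigma_0$-separation.
\end{proof}

\subsection{A mouse inside a hull}

We now prove Theorem~\ref{local}. Suppose toward a contradiction that $x_0\in\bR$, that $A\subseteq\bR$ is $OD(\Sigma,x_0)$, and that $A\notin Lp^\Sigma(\bR)$. Let $\langle f_y:y\in\bR\rangle$ be a standard listing of the continuous functions from $\bR$ to $\bR$, and put
\[
U=\{(y,x):f_y(x)\in A\}.
\]
The sets of reals in $Lp^\Sigma(\bR)$ are closed under complements and continuous preimages. By Wadge's lemma, each of them is therefore Wadge reducible to $A$. Since $Lp^\Sigma(\bR)$ has no last level, we have the following, where definitions may use parameters.
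\begin{enumerate}
\item[$(*)$] Every set of reals definable over a level of $Lp^\Sigma(\bR)$ is an $\bR$-section of $U$.
\end{enumerate}

Let $\sigma$ be good with $x_0\in\sigma$. The diagonal set $\{y\in\sigma:(y,y)\notin U\}$ is not a $\sigma$-section of $U$, and by Lemma~\ref{capture} it belongs to $Lp^\Sigma(\sigma)$. So there is a least level $\M_\sigma$ of $Lp^\Sigma(\sigma)$ over which one can define a subset of $\sigma$ that is not a $\sigma$-section of $U$.

Suppose $\M_\sigma$ is not the first level. By (A) and minimality, every subset of $\sigma$ that belongs to $\M_\sigma$ is a $\sigma$-section of $U$. Hence $\M_\sigma$ projects to $\sigma$, and
\[
\C_\sigma=\C(\M_\sigma)
\]
is a chain of $\sigma$-sections of $U$. In all other cases we leave $\C_\sigma$ undefined.

Let $K\subseteq HC$ be the set of countable $\Sigma$-mice. There is a transitive model $N$ of $ZF^*$ which is a surjective image of $\bR$ and has $\bR$, $U$ and $K$ as elements. Indeed, let $B\subseteq\bR$ code $U$ and $K$, and choose $\gamma$ with $L_\gamma(B,\bR)\vDash ZF^*$. The elements of this model that are definable in it from $B$ and reals form an elementary substructure, and we let $N$ be its transitive collapse. Note that $HC^N=HC$.

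Apply Lemma~\ref{chain} with $q=(K,x_0,\cP,\M_1^{\#,\Sigma})$. Let $\pi:H\to N$ be the resulting embedding, and let $\sigma=\bR\cap H$. Then $x_0\in\sigma$, and $\sigma$ is good with base $HC^H$.

\bigskip
\noindent\textit{Claim 1.} $\M_\sigma\in H$.

\medskip
\begin{proof}
If $\M_\sigma$ is the first level, then $H$ constructs it from $HC^H$ by rudimentary closure. Otherwise $\C_\sigma$ is defined. Then $\bigcup\C(\M_\sigma)\in H$ by the choice of $H$, and $\M_\sigma\in H$ by Lemma~\ref{code}.
\end{proof}

\noindent\textit{Claim 2.} $\R=\pi(\M_\sigma)$ is a level of $Lp^\Sigma(\bR)$.

\medskip
\begin{proof}
By elementarity, $\R$ is a sound premouse over $\bR$ that projects to $\bR$. By (B), it remains to show that every countable transitive structure that embeds elementarily into $\R$ belongs to $K$.

Suppose $\W\in HC^H$ is transitive and $H$ contains an elementary embedding of $\W$ into $\M_\sigma$. Since $\M_\sigma$ is a countable $\Sigma$-mouse in $V$, (B) gives $\W\in K$. As $\pi(\W)=\W$, we get $\W\in\pi^{-1}(K)$. By the elementarity of $\pi$, it follows that
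\begin{center}
$N\vDash$ ``every countable transitive structure\\ that embeds elementarily into $\R$ belongs to $K$''.
\end{center}
Now $N$ contains all reals and a surjection from $\bR$ onto $\R$. By countable choice for reals, every map from an element of $HC$ into $\R$ is coded by a real relative to this surjection, and so belongs to $N$. The displayed statement is therefore true in $V$.
\end{proof}

Some subset of $\sigma$ definable over $\M_\sigma$ is not a $\sigma$-section of $U$. This is a statement about $\M_\sigma$, $\sigma$ and $U\cap\sigma^2$, and it is absolute to $H$. Applying $\pi$, we see that some set of reals definable over $\R$ is not an $\bR$-section of $U$. By Claim 2, this contradicts $(*)$.

This proves Theorem~\ref{local}. Under clause 4 it applies to every set of reals, so $\wp(\bR)\subseteq Lp^\Sigma(\bR)$. Since $V=L(\wp(\bR))$, we conclude that $V=L(Lp^\Sigma(\bR))$, and Theorem~\ref{main} follows.\hfill$\square$

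\begin{thebibliography}{99}

\bibitem{KS} A.~S. Kechris and R.~M. Solovay. On the relative consistency strength of determinacy hypotheses. \textit{Trans. Amer. Math. Soc.} 290 (1985), 179--211.

\bibitem{KW} P.~Koellner and W.~H. Woodin. Large cardinals from determinacy. In \textit{Handbook of Set Theory}, Springer, 2010.

\bibitem{FSIT} W.~J. Mitchell and J.~R. Steel. \textit{Fine Structure and Iteration Trees}. Lecture Notes in Logic 3, Springer, 1994.

\bibitem{ATHM} G.~Sargsyan. Hod mice and the Mouse Set Conjecture. \textit{Mem. Amer. Math. Soc.} 236 (2015), no.~1111.

\bibitem{SS} G.~Sargsyan and J.~R. Steel. The mouse set conjecture for sets of reals. \textit{J. Symbolic Logic} 80 (2015), 671--683. arXiv:2110.06083.

\bibitem{SchSt} R.~Schindler and J.~R. Steel. The self-iterability of $L[E]$. \textit{J. Symbolic Logic} 74 (2009), 751--779.

\bibitem{ST} F.~Schlutzenberg and N.~Trang. Scales in hybrid mice over $\bR$. arXiv:1210.7258.

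\bibitem{DMATM} J.~R. Steel. Derived models associated to mice. In \textit{Computational Prospects of Infinity, Part I}, World Scientific, 2008.

\bibitem{StTr} J.~R. Steel and N.~Trang. $AD^+$, derived models, and $\Sigma_1$-reflection. Notes, available from the authors' web pages.

\bibitem{Woodin} W.~H. Woodin. \textit{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}. Second edition, de Gruyter, 2010.

\end{thebibliography}
\end{document}
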